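\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\congc}{\textsf{CONGESTED CLIQUE}\xspace}
\newcommand{\local}{\textsf{LOCAL}\xspace}
\newcommand{\MPC}{\textsf{MPC}\xspace}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}

\title{\textbf{Coloring in Low-Space MPC Needs $\boldsymbol{\Omega(\log\log\log n)}$ Rounds,\\ Even with Global Coordination}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Czumaj, Davies and Parter showed that $(\Delta+1)$-coloring takes a constant number of deterministic rounds in the Massively Parallel Computation (\MPC) model with linear local space, and left open its complexity with \emph{sublinear} local space. The best upper bound known there is $O(\log\log\log n)$. The published evidence for its optimality rests on an unproved lower bound in the \local model. It also applies only to \emph{component-stable} algorithms, and so excludes the global selection of seeds on which the deterministic algorithms are built.

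We address both points. Assuming only the connectivity (one cycle versus two cycles) conjecture, we prove that $\Omega(\log\log\log n)$ rounds are necessary for every \emph{consistent} algorithm, meaning one that gives identical colorings to identical components of its input. The output of such an algorithm may depend on the whole graph in an arbitrary way. The bound holds on forests, for randomized algorithms, and with $\Delta\cdot 2^{\log^{0.99}\Delta}$ colors.

The main tool is a general lifting theorem from deterministic \local lower bounds to consistent \MPC algorithms. Its reduction places every small instance of the problem into a single input, so that all of them are subject to the same global decisions.
\end{abstract}

\section{Introduction}

In this paper we study the round complexity of vertex coloring in the low-space regime of the Massively Parallel Computation (\MPC) model, where a machine holds only $n^{\delta}$ words of an $n$-node input graph, for a constant $\delta<1$.

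With $O(n)$ words per machine the problem is settled. Czumaj, Davies and Parter \cite{CDP20} gave a deterministic constant-round algorithm for $(\Delta+1)$-list coloring in that regime and in \congc. For low space they obtained $O(\log\Delta+\log\log n)$ rounds, and closed with the question of the true complexity. They later reached $O(\log\log\log n)$ rounds \cite{CDP21b}, which is also the best randomized bound \cite{CFGUZ19,RG20}.

The usual reason to believe that this is optimal is a theorem of Ghaffari, Kuhn and Uitto \cite{GKU19}. Under the connectivity conjecture, a faster \emph{component-stable} algorithm would give an unexpectedly fast coloring algorithm in the \local model. This leaves two gaps. First, the theorem does not itself exclude such a \local algorithm. Second, a component-stable algorithm must color each connected component without regard to the others. The method of conditional expectations violates this requirement, since it picks a seed by consulting the entire graph. The violation matters: for several problems, algorithms that make such global choices are known to beat the lower bounds for stable ones \cite{CDP21a}.

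Our main result is that no global choice, of any length, takes coloring below $\log\log\log n$ rounds. We call an algorithm \emph{consistent} if two components of its input that are identical, including their IDs, receive the same output (see Section~\ref{sec:consistent}).

\begin{theorem}\label{thm:main}
Assume the connectivity conjecture, and let $\delta,\gamma\in(0,1)$ be constants. No consistent \MPC algorithm with local space $n^\delta$ and polynomial total space computes a \textbf{$(\Delta+1)$-coloring} in $\mathbf{o(\log\log\log n)}$ rounds. This holds for randomized algorithms, on forests, and even if $\Delta\cdot2^{(\log\Delta)^{1-\gamma}}$ colors are allowed.
\end{theorem}

The bound carries over to $(\Delta+1)$-list and $(\deg+1)$-list coloring, which contain $(\Delta+1)$-coloring, and it matches the upper bounds above.

We derive it from a general lifting theorem (Theorem~\ref{thm:lift}). If a problem needs $r(N)$ deterministic \local rounds on instances of size $N$, then consistent \MPC algorithms need $\Omega(\log r(N))$ rounds, where $N\approx(\log n)^{1/3}$. The theorem also applies to other coloring problems.

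\begin{corollary}\label{cor:other}
Assume the connectivity conjecture, and let $\Delta\ge3$ be a constant. No consistent low-space \MPC algorithm computes a \textbf{$\Delta$-coloring} of forests, or a \textbf{$(2\Delta-2)$-edge coloring}, in $o(\log\log\log n)$ rounds. None computes a \textbf{$3$-coloring} of disjoint cycles in $o(\log\log^*n)$ rounds.
\end{corollary}

Theorem~\ref{thm:main} falls short of a lower bound for all algorithms in two ways. It is conditional, which cannot be avoided without a breakthrough in circuit complexity \cite{RVW18}. It also says nothing about algorithms that treat identical components differently.

\subsection{Models of computation: \MPC and \local}

In the \MPC model \cite{KSV10}, the input is spread arbitrarily over a set of machines. In each synchronous round, every machine performs any computation on its data and then exchanges messages with other machines. What it stores, sends and receives must fit in its \emph{local space}, measured in words of $O(\log n)$ bits. We allow any polynomial number of machines.

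The \emph{cycle problem} is to decide whether a given $2$-regular graph on $m$ nodes is one cycle of length $m$ or two cycles of length $m/2$. The \emph{connectivity conjecture} states that, for every constant $\delta<1$, no algorithm with local space $m^\delta$ and polynomial total space solves it in $o(\log m)$ rounds with probability at least $2/3$. (Parallel repetition shows that the choice of $2/3$ is immaterial.)

In the \local model \cite{Linial92}, the nodes of the graph have distinct IDs and exchange messages of any size with their neighbors. A deterministic $r$-round algorithm is thus a rule that determines the output of a node from its radius-$r$ neighborhood.

\subsection{Stable and consistent algorithms}\label{sec:consistent}

We use the input convention of the component-stability framework of \cite{CDP21a}. Every node has a \emph{name} and an \emph{ID}, each of $O(\log n)$ bits. Names are unique in the whole graph, and serve to tell the nodes apart in storage and in the output. IDs are unique within each connected component, and serve to break symmetry. An algorithm outputs an $O(\log n)$-bit \emph{label} for each node.

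\begin{definition}[\textbf{Consistency}]\label{def:consistent}
Two components of a graph are \emph{twins} if there is an isomorphism between them that preserves IDs. A labeling is \emph{consistent} if corresponding nodes of twins always have equal labels. An algorithm for a problem $\cP$ is \emph{consistent} if, on every $n$-node input, with probability at least $1-\frac1n$ it outputs a consistent labeling that is valid for $\cP$.
\end{definition}

The output of a component-stable algorithm at a node $v$ is a function of $v$, its component with IDs, the parameters $n$ and $\Delta$, and a shared random seed. Such algorithms are consistent. They remain consistent if the function is also given an arbitrary string, of any length, computed from the entire input. This covers choosing hash functions or pseudorandom seeds by conditional expectations, and running many copies of an algorithm and keeping the best. In fact, every algorithm whose output depends only on its random seed and on the graph with its IDs, and not on the names or the layout in memory, is consistent. Indeed, exchanging two twins is an automorphism of that graph.

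\subsection{Related work}

\subsubsection{State of the art for coloring algorithms.}
Chang et al.\ \cite{CFGUZ19} gave randomized algorithms for \congc and low-space \MPC. With the network decomposition of Rozho\v{n} and Ghaffari \cite{RG20}, the latter takes $O(\log\log\log n)$ rounds. Deterministic counterparts were given in \cite{CDP20,CDP21b}, and Coy et al.\ \cite{CCDM24} extended the low-space bound to $(\deg+1)$-list coloring. In \local, the problem can be solved deterministically in $\widetilde O(\log^{5/3}n)$ rounds \cite{GG24} or $O(\sqrt\Delta+\log^*n)$ rounds \cite{FK26}. With randomization, $\mathrm{poly}(\log\log n)$ rounds suffice \cite{CLP18,RG20}.

\subsubsection{State of the art for lower bounds.}
The lifting of \local lower bounds to component-stable \MPC algorithms is due to Ghaffari et al.\ \cite{GKU19}. It was revised, and extended to deterministic algorithms, in \cite{CDP21a}. Applied to Linial's $\Omega(\log^*n)$ bound \cite{Linial92}, it gives $\Omega(\log\log^*n)$ rounds for stable coloring algorithms. Hefetz et al.\ \cite{HKMS16} proved a bound polynomial in $\Delta$ in a weak variant of \local that has no unique IDs, and their result cannot be lifted in this way. We know of no published \local bound that is strong enough for Theorem~\ref{thm:main}. We therefore prove the one we need in Section~\ref{sec:local}, without trying to optimize it.

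\subsection{Our approach}

The reduction of \cite{GKU19} starts from two graphs that look the same to distance $r$ around a node $v$, but on which the algorithm labels $v$ differently. It wires copies of the distance layers of these graphs along the paths of a connectivity instance, so that the label of $v$ reveals what lies $r$ steps away. Stability is needed because the two graphs are selected in advance. An algorithm that sees the whole input can make its global choices so that they no longer differ at $v$.

We use the same wiring, but select the two graphs \emph{after} running the algorithm. There are only $n^{o(1)}$ graphs with IDs from $[N]$ when $N\approx(\log n)^{1/3}$. We put all of them into one input, together with a wired gadget for every pair. Whatever global choices the algorithm makes, it must label all these graphs correctly at once, and so it defines a deterministic solution for instances of size $N$. (A similar count underlies the derandomization theorem of Chang, Kopelowitz and Pettie \cite{CKP19}.) A deterministic \local lower bound then guarantees that some pair differs at a node. We find that pair from the output and read its gadgets. One run thereby composes $r$ permutations, and $O(\log m/\log r)$ runs solve the cycle problem.

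For the \local bound, we construct a neighborhood whose center can take no color. As in the method of Marks \cite{Marks16}, each edge and color defines a game which at most one endpoint wins, and an edge on which the center loses can be used to deny it that color. We make IDs unique by taking all instances inside an \emph{ID graph} of high girth, following Brandt et al.\ \cite{BCGGRV22}. Spending one edge per color would handle only $\Delta$ colors. Instead, in the spirit of the averaging argument of \cite{HKMS16}, we keep most edges symmetric between their endpoints. A typical node then loses many of the games for almost every color at no cost, and we spend edges only on the few exceptional colors.

\section{Preliminaries}

We write $[N]=\{1,\dots,N\}$, and $\log$ is to base $2$.

\subsection{Communication in \MPC}

\begin{lemma}[\cite{GSZ11}]\label{lem:sort}
For every constant $\delta>0$, sorting $m$ records and computing their prefix sums can be done deterministically in $O(1)$ rounds, with local space $m^\delta$ and total space $O(m)$.
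\end{lemma}

We use this lemma to number records and to bring together records with a common key. A message of $m^{o(1)}$ words can be broadcast in $O(1)$ rounds along a tree of fan-out $m^{\Omega(1)}$.

\subsection{Balls and hard families}

In a connected graph $H$ we identify nodes with their IDs. The \emph{ball} $B_r(H,v)$ is the graph rooted at $v$ that consists of the nodes at distance at most $r$ from $v$, and of the edges with an endpoint at distance at most $r-1$.

Let $\cG$ be a set of connected graphs whose nodes are elements of $[N]$. A \emph{$\cG$-graph} is a graph in which every component is a copy of a member of $\cG$, with the same IDs, and every member occurs. A consistent labeling of a $\cG$-graph gives a well-defined label $\lambda(H,v)$ to each node $v$ of each $H\in\cG$.

\begin{definition}[\textbf{Witnesses and hard families}]\label{def:hard}\mbox{}
\begin{itemize}
\item A triple $(H,H',v)$, with $H,H'\in\cG$ and $v$ a node of both, is \emph{compatible} if $B_r(H,v)=B_r(H',v)$.
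\item A compatible triple is a \emph{witness} for a consistent labeling $\lambda$ if $\lambda(H,v)\ne\lambda(H',v)$.
\item The family $\cG$ is \emph{$(N,r)$-hard} for $\cP$ if every valid consistent labeling of every $\cG$-graph has a witness.
\end{itemize}
\end{definition}

If a labeling has no witness, then $\lambda(H,v)$ is a function of $B_r(H,v)$. In other words, it is the output of a deterministic $r$-round \local algorithm on the members of $\cG$. Deterministic \local lower bounds therefore give hard families.

\section{Lifting to Consistent \MPC Algorithms}\label{sec:lift}

We now state the lifting theorem. We assume that machines know the hard family. The families used in this paper can be enumerated locally.

\begin{theorem}\label{thm:lift}
Suppose that for every large $N$, the problem $\cP$ has an $(N,r(N))$-hard family, where $r(N)\ge2$. Suppose also that $\cP$ has a consistent algorithm with local space $n^\delta$ and polynomial total space that takes $t(n)\ge1$ rounds, where $t$ is non-decreasing.

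Then for every constant $\delta'\in(\delta,1)$, the cycle problem on $m$ nodes can be solved with probability at least $2/3$, with local space $m^{\delta'}$ and polynomial total space, in
\[
O\left(\frac{t(m^2)\,\log m}{\log r(N)}\right)\text{ rounds},\qquad\text{where } N=\lfloor(\log m)^{1/3}\rfloor .
\]
\end{theorem}

Throughout this section $m$ is large, $N$ is as in the theorem, $r=r(N)$, and $\cG$ is the hard family. We have $|\cG|\le 2^{N^2}=m^{o(1)}$. We also have $r<N$, since otherwise every ball would be a whole graph and there could be no witness. Let $M=2m$, and let $\pi_1,\dots,\pi_r$ be permutations of $\{0,\dots,M-1\}$. Our first aim is to compute $\pi=\pi_r\circ\dots\circ\pi_1$ with one run of the algorithm.

\subsection{The gadget}

Fix a compatible triple $\tau=(H,H',v)$ with common ball $B$, and a bit position $\beta<\lceil\log M\rceil$. The \emph{level} of a node of $B$ is its distance from $v$. For an index $i\in\{0,\dots,M-1\}$, let $H_i=H'$ if bit $\beta$ of $i$ is $1$, and $H_i=H$ otherwise.

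The graph $W_{\tau,\beta}$ has a node $(x,i)$, with ID $x$, for every index $i$ and every node $x$ of $H_i$. For every index $i$ it has the following edges:
\begin{itemize}
\item $\{(x,i),(y,\pi_j(i))\}$, for each edge $xy$ of $B$ with $x$ at level $j-1$ and $y$ at level $j$;
\item $\{(x,i),(y,i)\}$, for each edge $xy$ of $B$ whose endpoints have the same level;
\item $\{(x,i),(y,i)\}$, for each edge $xy$ of $H_i$ that is not in $B$.
\end{itemize}

\begin{lemma}\label{lem:gadget}
The graph $W_{\tau,\beta}$ has exactly $M$ components. The component of $(v,i)$ is a copy of $H_{\pi(i)}$ with the same IDs.
\end{lemma}

\begin{proof}
Put $i_0=i$ and $i_j=\pi_j(i_{j-1})$, so that $i_r=\pi(i)$. Let $C_i$ consist of the nodes $(x,i_j)$ for $x\in B$ at level $j$, and the nodes $(x,i_r)$ for $x$ in $H_{i_r}$ but not in $B$. Each map $i\mapsto i_j$ is a bijection, so the sets $C_i$ partition the nodes.

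An edge of the first two kinds stays inside one $C_i$ by construction. An edge of $H$ or $H'$ that is not in $B$ has both endpoints at distance at least $r$ from $v$. Hence an edge of the third kind with index $i_r$ also lies inside $C_i$. Thus $C_i$ contains exactly one copy of each node and each edge of $H_{i_r}$, and no edge leaves it. It is connected because $H_{i_r}$ is.
\end{proof}

\subsection{Composing permutations with one run}

\begin{lemma}\label{lem:compose}
Given the records $(j,i,\pi_j(i))$, one can compute all records $(i,\pi(i))$ in $O(t(m^2))$ rounds with local space $m^{\delta'}$ and polynomial total space, with probability at least $1-\frac1m$.
\end{lemma}

\begin{proof}
Let $G$ be the disjoint union of one \emph{reference copy} of each member of $\cG$, and of the gadgets $W_{\tau,\beta}$ for all compatible triples $\tau$ and all bit positions $\beta$. By Lemma~\ref{lem:gadget}, $G$ is a $\cG$-graph, and in particular its IDs are unique within components. Its number of nodes $n$ satisfies
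\[
M\le n\le N2^{N^2}+N2^{2N^2}\cdot\lceil\log M\rceil\cdot MN=m^{1+o(1)} .
\]
Hence $n\le m^2$ and $n^\delta\le m^{\delta'}$. A gadget node is named by the tuple $(\tau,\beta,x,i)$, and a reference node by $(H,x)$. These names have $O(\log m)$ bits.

We can build $G$ in $O(1)$ rounds. Apart from the reference copies, which fit on one machine, each node or edge is determined by one index $i$ or one record $(j,i,\pi_j(i))$. Each index or record gives rise to only $m^{o(1)}$ nodes and edges. We spread the indices and records so that each machine has at most $m^{\delta/2}$ of them, and expand them locally.

Now run the algorithm on $G$. With probability at least $1-\frac1n$ it returns a valid consistent labeling $\lambda$, and we assume that it does. The labels of the reference copies give the whole table of values $\lambda(H,v)$, which has size $m^{o(1)}$. Send this table to one machine. Since $\cG$ is hard, the machine finds a witness $\tau=(H,H',v)$. It broadcasts $\tau$ and $\lambda(H',v)$.

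By Lemma~\ref{lem:gadget} and consistency, the node $(v,i)$ of $W_{\tau,\beta}$ has label $\lambda(H_{\pi(i)},v)$. As $\tau$ is a witness, this label equals $\lambda(H',v)$ if and only if bit $\beta$ of $\pi(i)$ is $1$. Sorting these nodes by $i$ brings together all the bits of $\pi(i)$.
\end{proof}

\subsection{Solving the cycle problem: Proof of Theorem~\ref{thm:lift}}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Consider the $M=2m$ directed edges of the given $2$-regular graph. Let $\sigma$ map $(x,y)$ to $(y,z)$, where $z$ is the neighbor of $y$ other than $x$. By Lemma~\ref{lem:sort} we can number the directed edges and compute the permutation $\sigma$ in $O(1)$ rounds. Every cycle of length $\ell$ in the graph gives two cycles of length $\ell$ in $\sigma$. So $\sigma^{m/2}$ is the identity if the graph has two cycles, and has no fixed point if it has one.

Write $m/2=\sum_{j=0}^{h}e_jr^j$ with digits $0\le e_j<r$ and $h=\lfloor\log_r m\rfloor$. Starting from $\sigma_0=\sigma$ and $\rho_0=\mathrm{id}$, compute
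\[
\sigma_{j+1}=\sigma_j^{\,r},\qquad \rho_{j+1}=\sigma_j^{\,e_j}\circ\rho_j\qquad\text{for } j=0,\dots,h .
\]
Then $\rho_{h+1}=\sigma^{m/2}$. Each step composes at most $r$ permutations, so after padding with identities it is one application of Lemma~\ref{lem:compose}. There are $2(h+1)=O(\log m/\log r)$ applications, and all of them succeed with probability $1-O(\frac{\log m}{m})$.
\end{proof}

\section{A Hard Family for Coloring}\label{sec:local}

Let $\cT(N,\Delta)$ be the set of all trees of maximum degree at most $\Delta$ whose nodes are elements of $[N]$. This section proves the following lemma.

\begin{lemma}\label{lem:local}
Let $\Delta$ be sufficiently large, and let $c\ge\Delta$, $T\ge1$ and $N$ be integers with
\[
\left(\frac{256\,T^2c}{\Delta}\right)^{T}\le\sqrt\Delta\qquad\text{and}\qquad N\ge\Delta^{12T}.
\]
Then there is no map $A$ from balls to $[c]$ such that $v\mapsto A(B_T(H,v))$ is a proper coloring of every $H\in\cT(N,\Delta)$.
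\end{lemma}

The first hypothesis implies $T\le\log\Delta$ and $c\le\Delta^{3/2}$. We fix the parameters
\[
p=\left\lfloor\frac{\Delta}{3T}\right\rfloor\ge\frac{\Delta}{4T},\qquad d_0=64cp,\qquad d_1=\dots=d_T=p,\qquad d=\sum_{i=0}^Td_i\le\Delta^3 .
\]
We also put $L=d^{2T+2}$, so that $L\le N$. Suppose for a contradiction that $A$ exists.

\paragraph{Overview of the proof.}
In Section~\ref{sec:idgraph} we construct a graph of high girth on the IDs, whose edges are divided into $T+1$ \emph{pools}. In Section~\ref{sec:game} we define a game on each edge. In Section~\ref{sec:grow} we grow a tree around every ID, one layer at a time, using up one pool per layer. In Section~\ref{sec:healthy} we show that for most IDs this tree leaves no color for its root.

\subsection{The ID graph}\label{sec:idgraph}

The construction is the deletion argument of Erd\H{o}s \cite{Erdos59}.

\begin{lemma}\label{lem:idgraph}
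There are edge-disjoint graphs $I_0,\dots,I_T$ on a common non-empty vertex set $Z\subseteq[L]$ with the following properties.
\begin{enumerate}
\item[(i)] Their union $I$ has no cycle of length at most $2T+1$.
\item[(ii)] Each of $I_1,\dots,I_T$ has maximum degree at most $2p$.
\item[(iii)] If $K\ge8\ln d_i$ and $X\subseteq Z$ spans fewer than $K|X|$ edges of $I_i$, then $|X|\le16K|Z|/d_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Independently for each $i$, let $I_i$ be a random graph on $[L]$ with edge probability $d_i/L$. Delete every vertex that lies on a cycle of length at most $2T+1$ in the union, where two parallel edges count as a cycle of length $2$. Also delete every vertex with degree above $2p$ in one of $I_1,\dots,I_T$. Let $Z$ be the set of remaining vertices. The graphs induced on $Z$ are edge-disjoint and satisfy (i) and (ii).

The expected number of deletions of the first kind is at most $\sum_{\ell\le2T+1}d^\ell\le2L/d$. By a Chernoff bound, that of the second kind is at most $LTe^{-p/3}$. So $|Z|\ge L/2$ with probability $1-o(1)$ as $\Delta$ grows.

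Let $x_i=64L\ln d_i/d_i$, and consider a subset of $[L]$ of size $x\ge x_i$. Its expected number of edges in $I_i$ is at least $x^2d_i/(4L)$. By a Chernoff bound, it spans fewer than $x^2d_i/(8L)$ edges with probability at most $\exp(-x^2d_i/(32L))\le d_i^{-2x}$. There are at most $(eL/x)^x\le d_i^{\,x}$ such subsets. Summing over $x$ and $i$, with probability $1-o(1)$ no such subset spans so few edges.

Fix an outcome in which both events hold, and let $X$ be as in (iii). Either $|X|<x_i\le8KL/d_i$, or $|X|^2d_i/(8L)<K|X|$. In both cases $|X|\le8KL/d_i\le16K|Z|/d_i$.
\end{proof}

Every subtree of $I$ of maximum degree at most $\Delta$ belongs to $\cT(N,\Delta)$. We will only apply $A$ to such subtrees.

\subsection{The game on an edge}\label{sec:game}

Let $ab$ be an edge of $I$ and let $0\le j\le T$. A \emph{$j$-branch of $a$ against $b$} is a subtree of $I$ rooted at $a$ that has depth at most $j$, does not contain $b$, and has at most $\Delta-1$ children at every node. A $(j+1)$-branch \emph{extends} a $j$-branch if deleting its nodes of depth $j+1$ leaves that $j$-branch. An extension need not add any node.

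By Lemma~\ref{lem:idgraph}(i), a branch $U$ of $a$ against $b$ is disjoint from any branch $V$ of $b$ against $a$. Joining them by the edge $ab$ gives a tree $U+V\in\cT(N,\Delta)$, which we root at $a$.

\begin{definition}[\textbf{Beating}]\label{def:beat}
Let $U$ be a $j$-branch of $a$ against $b$, let $V$ be a $j$-branch of $b$ against $a$, and let $k\in[c]$.
\begin{itemize}
\item For $j=T-1$, we say that $U$ \emph{beats} $V$ on $k$ if $U$ has an extension $U'$ with $A(U'+V)=k$.
\item For $j<T-1$, we say that $U$ \emph{beats} $V$ on $k$ if $U$ has an extension $U'$ that beats every extension of $V$ on $k$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:antisym}
It is impossible that $U$ beats $V$ on $k$ and $V$ beats $U$ on $k$.
\end{lemma}

\begin{proof}
We use downward induction on $j$. Suppose that both statements hold, and let $U'$ and $V'$ be the extensions provided by Definition~\ref{def:beat}. If $j=T-1$, then in the tree $U'+V'$ the ball of $a$ is $U'+V$ and the ball of $b$ is $V'+U$. So $A$ gives color $k$ to the adjacent nodes $a$ and $b$, a contradiction. If $j<T-1$, then $U'$ and $V'$ beat each other on $k$, contradicting the induction hypothesis.
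\end{proof}

\subsection{Growing a tree around every ID}\label{sec:grow}

For $a\in Z$, let $P_i(a)$ be the set of neighbors of $a$ in $I_i$. We will choose a set $S(a)\subseteq P_0(a)$ of size at most $p$, and put
\[
\Gamma(a)=S(a)\cup P_1(a)\cup\dots\cup P_T(a),\qquad\text{so that}\qquad|\Gamma(a)|\le p+2pT\le\Delta .
\]
For every $b\in\Gamma(a)$ we will also choose branches $V_0(a,b),\dots,V_{T-1}(a,b)$. Here $V_j(a,b)$ is a $j$-branch of $b$ against $a$, and each of these branches extends the previous one.

These choices determine trees rooted at $a$. Let $X_0(a)=\{a\}$. For $1\le j\le T$, let $X_j(a)$ be obtained by joining $a$ to the branches $V_{j-1}(a,b)$ for all $b\in\Gamma(a)$. These branches are disjoint by Lemma~\ref{lem:idgraph}(i). Let $U_0(a,b)=\{a\}$, and for $j\ge1$ let $U_j(a,b)$ be $X_j(a)$ with $V_{j-1}(a,b)$ removed. Then $U_j(a,b)$ is a $j$-branch of $a$ against $b$, and it extends $U_{j-1}(a,b)$.

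The choices are made in stages $j=0,\dots,T-1$, for all $a$ simultaneously. At the start of stage $j$, all the trees $X_j(a)$ are known. For a color $k$ we can therefore define the sets
\begin{align*}
D_{-1}(a,k)&=\{b\in P_0(a):\text{ the $0$-branch }\{a\}\text{ does not beat }\{b\}\text{ on }k\},\\
D_j(a,k)&=\{b\in P_{j+1}(a):\ U_j(a,b)\text{ does not beat }U_j(b,a)\text{ on }k\}.
\end{align*}
We compare their sizes with the decreasing thresholds
\[
K_j=p\,\mu^{-(j+1)}\quad\text{for }-1\le j\le T-1,\qquad\text{where }\mu=\frac{64Tc}{p}\le\frac{256T^2c}{\Delta}.
\]

\begin{definition}[\textbf{Exposed colors and healthy IDs}]\mbox{}
\begin{itemize}
\item A color $k$ is \emph{exposed} at $(a,j)$ if $|D_j(a,k)|<K_j$.
\item An ID $a$ is \emph{healthy at stage $j$} if no color is exposed at $(a,-1)$ and, for each $0\le i\le j$, at most $K_{i-1}$ colors are exposed at $(a,i)$.
\end{itemize}
\end{definition}

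Stage $j$ has two steps.

\paragraph{Step 1: assigning colors to edges.}
If $a$ is not healthy at stage $j$, do nothing. Otherwise, consider the colors that are exposed at $(a,j)$ and have not yet been assigned at $a$. There are at most $K_{j-1}$ of them. None is exposed at $(a,j-1)$: for $j=0$ this is part of being healthy, and for $j\ge1$ such a color would have been assigned by stage $j-1$. So each such color $k$ has $|D_{j-1}(a,k)|\ge K_{j-1}$, and we can greedily \emph{assign} these colors to distinct neighbors, with $k$ going to some $b\in D_{j-1}(a,k)$.

Stage $j$ uses only neighbors in $P_j(a)$, so no neighbor is ever assigned two colors at $a$. We let $S(a)$ be the set of neighbors used in stage $0$. It has size at most $K_{-1}=p$, as promised.

\paragraph{Step 2: extending the branches.}
For $j=0$, let $V_0(a,b)=\{b\}$ for all $b\in\Gamma(a)$. For $j\ge1$ there are three cases.
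\begin{enumerate}
\item[(a)] If $b\in P_i(a)$ for some $i>j$, let $V_j(a,b)=U_j(b,a)$.
\item[(b)] If a color $k$ has been assigned to $b$ at $a$, let $V_j(a,b)$ be an extension of $V_{j-1}(a,b)$ that $U_j(a,b)$ does not beat on $k$.
\item[(c)] Otherwise, let $V_j(a,b)=V_{j-1}(a,b)$.
\end{enumerate}
Cases (a) and (b) exclude each other, since only the pools $0,\dots,j$ have been used for assignments. The identity in (a) also holds for $j=0$, so in case (a) the new branch does extend the old one. The next lemma shows that case (b) can always be carried out.

\begin{lemma}\label{lem:invariant}
If $k$ is assigned to $b$ at $a$ in stage $j$ or earlier, then $V_j(a,b)$ can be chosen as prescribed, and $U_j(a,b)$ does not beat $V_j(a,b)$ on $k$.
\end{lemma}

\begin{proof}
For $j=0$ this is the definition of $D_{-1}(a,k)$. Let $j\ge1$. We claim that $U_{j-1}(a,b)$ does not beat $V_{j-1}(a,b)$ on $k$. If $k$ was assigned before stage $j$, this is the induction hypothesis. If it is assigned in stage $j$, then $b\in D_{j-1}(a,k)\subseteq P_j(a)$. In that case $V_{j-1}(a,b)=U_{j-1}(b,a)$, and the claim is the definition of $D_{j-1}(a,k)$.

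Since $j-1<T-1$, the claim says that every extension of $U_{j-1}(a,b)$ fails to beat some extension of $V_{j-1}(a,b)$. Apply this to the extension $U_j(a,b)$.
\end{proof}

\subsection{Most IDs stay healthy: Proof of Lemma~\ref{lem:local}}\label{sec:healthy}

\begin{lemma}\label{lem:healthy}
At least half of the IDs in $Z$ are healthy at stage $T-1$.
\end{lemma}

\begin{proof}
Fix $j\in\{-1,\dots,T-1\}$ and a color $k$, and let $X$ be the set of IDs $a$ such that $k$ is exposed at $(a,j)$. By Lemma~\ref{lem:antisym}, every edge $ab$ of $I_{j+1}$ has $b\in D_j(a,k)$ or $a\in D_j(b,k)$. So if $X$ is non-empty, the number of edges of $I_{j+1}$ that it spans is at most
\[
\sum_{a\in X}|D_j(a,k)|<K_j|X| .
\]
For large $\Delta$ we have $K_{-1}=p\ge8\ln d_0$, and $K_j\ge p/\mu^T\ge p/\sqrt\Delta\ge8\ln p$ for $j\ge0$. Lemma~\ref{lem:idgraph}(iii) thus gives $|X|\le16K_j|Z|/d_{j+1}$.

Now sum over the $c$ colors. The average over $a\in Z$ of the number of colors exposed at $(a,j)$ is at most
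\[
\frac{16cp}{d_0}=\frac14\quad\text{for }j=-1,\qquad\text{and}\qquad\frac{16cK_j}{p}=\frac{K_{j-1}}{4T}\quad\text{for }j\ge0 .
\]
By Markov's inequality, the fraction of IDs that are not healthy at stage $T-1$ is at most $\frac14+T\cdot\frac1{4T}=\frac12$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Let $a$ be healthy at stage $T-1$, and hence at every stage, and let $k=A(X_T(a))$. For every $b\in\Gamma(a)$ we have $X_T(a)=U_T(a,b)+V_{T-1}(a,b)$. By Definition~\ref{def:beat},
\begin{equation}\label{eq:beats}
U_{T-1}(a,b)\text{ beats }V_{T-1}(a,b)\text{ on }k,\qquad\text{for every }b\in\Gamma(a).
\end{equation}
If $k$ was assigned to some neighbor at $a$, then \eqref{eq:beats} contradicts Lemma~\ref{lem:invariant}. Otherwise $k$ is not exposed at $(a,T-1)$, so there is some $b\in D_{T-1}(a,k)$. As $b\in P_T(a)$, we have $V_{T-1}(a,b)=U_{T-1}(b,a)$, and \eqref{eq:beats} contradicts the definition of $D_{T-1}(a,k)$.
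\end{proof}

\section{Finalizing the Lower Bounds}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to treat the version with more colors. Given a large $N$, let
\[
\Delta=2^{\lfloor\sqrt{\log N}\rfloor},\qquad c=\left\lfloor\Delta\cdot2^{(\log\Delta)^{1-\gamma}}\right\rfloor,\qquad T=\left\lfloor\tfrac13(\log\Delta)^{\gamma}\right\rfloor .
\]
For large $N$,
\[
T\log\frac{256T^2c}{\Delta}\le T\cdot\tfrac32(\log\Delta)^{1-\gamma}\le\tfrac12\log\Delta
\qquad\text{and}\qquad
12T\log\Delta\le4(\log\Delta)^{1+\gamma}\le\log N .
\]
So Lemma~\ref{lem:local} applies.

A $\cT(N,\Delta)$-graph is a forest of maximum degree $\Delta$, and a valid labeling of it is a proper coloring with colors from $[c]$. If a valid consistent labeling had no witness for radius $T$, it would define a map $A$ as in Lemma~\ref{lem:local}. Hence $\cT(N,\Delta)$ is $(N,T)$-hard, and $\log T=\Theta(\log\log N)$.

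Suppose now that a consistent algorithm takes $t(n)=o(\log\log\log n)$ rounds. We may assume that $t$ is non-decreasing. With $N=\lfloor(\log m)^{1/3}\rfloor$ we have $\log T=\Theta(\log\log\log m)$. Theorem~\ref{thm:lift} then solves the cycle problem in
\[
O\left(\frac{t(m^2)\log m}{\log\log\log m}\right)=o(\log m)
\]
rounds, contradicting the connectivity conjecture.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:other}}

We use three published lower bounds for deterministic \local algorithms on $s$-node graphs with IDs from $[s^C]$, for a suitable constant $C$. For constant $\Delta\ge3$, $\Delta$-coloring trees of maximum degree $\Delta$ needs $\Omega(\log s)$ rounds \cite{CKP19}, and so does $(2\Delta-2)$-edge coloring graphs of maximum degree $\Delta$ \cite{CHLPU20}. Coloring a cycle with $3$ colors needs $\Omega(\log^*s)$ rounds \cite{Linial92}. For edge coloring, the label of a node lists the colors of its edges in the order of its neighbors' IDs.

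\begin{proof}[Proof of Corollary~\ref{cor:other}]
Let $s=\lfloor N^{1/C}\rfloor$, and let $\cG$ consist of all connected instances with at most $s$ nodes and IDs from $[N]$. A valid consistent labeling with no witness for radius $r$ would give an $r$-round \local algorithm for $s$-node instances. So $\cG$ is $(N,r)$-hard, with $r=\Omega(\log N)$ for the first two problems and $r=\Omega(\log^*N)$ for the third. For $N=\lfloor(\log m)^{1/3}\rfloor$, the quantity $\log r$ is $\Omega(\log\log\log m)$ and $\Omega(\log\log^*m)$ respectively. The claims follow from Theorem~\ref{thm:lift}.
\end{proof}

\section{Conclusions}

We have shown that, under the connectivity conjecture, $(\Delta+1)$-coloring in low-space \MPC needs $\Omega(\log\log\log n)$ rounds for every consistent algorithm. The constant round complexity of the linear-space regime therefore cannot be carried over to low space by any method of selecting seeds or other global information. A faster algorithm would have to color identical components in different ways, even though their components have only polylogarithmic size.

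The main question left open is whether consistency can be dropped. We expect this to need a different kind of argument. Without consistency, an algorithm defines a distribution over colorings of each small instance rather than a single coloring, and distributions can be much more local than algorithms: the integer line has a finitely dependent proper coloring \cite{HL16}, in spite of Linial's bound. Another question is whether the lower bound extends to $(2\Delta-1)$-edge coloring, to which the argument of Section~\ref{sec:local} does not apply.

\end{document}
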